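\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Ball}{\mathbb{B}}
\newcommand{\Hol}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tol}{\mathit{tol}}

\begin{document}

\title{Metric Entropy and the Prediction Horizon\\ of Dissipative Chaotic Signals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A chaotic signal has been recorded for $T$ steps, and the system that produced it is unknown. For how many steps $t_f$ can it be predicted? Viswanath, Liang, and Serkh proposed the answer $\log T/H$, where $H$ is the metric entropy, and asked for a general purpose predictor that reaches it. We determine the horizon for analytic dissipative systems, which may be infinite dimensional and are seen through finitely many sensors.

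Suppose one step of the dynamics damps the $j$th mode by $j^{-s}$ and the statistics are those of a Gibbs measure on a hyperbolic set. Then the optimal horizon is
\[
t_f\sim\frac{s\,(\log T)^2}{4H\lambda},
\]
where $\lambda$ is the largest Lyapunov exponent. A single predictor, given only the record, attains this horizon, and no predictor improves the constant $1/4$ throughout the class. If the damping is $\exp(-sj^p)$, the optimal horizon is $s(\log T)^{2+p}/(H\lambda)$ up to factors that depend only on $p$. The same powers of $\log T$ are attained for every invariant measure, with no assumption of hyperbolicity or mixing. With enough sensors, this gives $(\log T)^2$ for the Mackey--Glass equation and $(\log T)^{5/2}$ for two dimensional Navier--Stokes flow.
\end{abstract}

\section{Introduction}

We study the prediction of a deterministic signal from its own history. The signal is recorded without noise for $T$ steps. The equations behind it, the phase space, and the way the sensors depend on the state are all unknown. The quantity of interest is the number $t_f$ of future steps for which the forecast stays within a given tolerance.

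Viswanath, Liang, and Serkh \cite{VLS} related this problem to the recurrence theorem of Wyner--Ziv \cite{WZ} and Ornstein--Weiss \cite{OW}. By that theorem, the longest stretch of the future of a symbolic sequence that already occurs in the record has length about $\log T/H$. They argued in outline that no predictor can do better on a hyperbolic attractor, and they called a predictor optimal if it reaches $\log T/H$. They gave numerical evidence that a predictor based on Pad\'e approximants does so for toral automorphisms, and left open the construction of a general one.

The rest of this introduction describes our results and their relation to earlier work. All logarithms are natural.

\textbf{The prediction horizon.} The signals that motivate \cite{VLS} include those of fluid flows, whose phase space is infinite dimensional. Dissipation damps the high modes of such systems, and we measure its strength by the factor $\sigma_j$ applied to the $j$th mode in one step. For $\sigma_j=j^{-s}$ we prove that the optimal horizon is $s(\log T)^2/(4H\lambda)$, including the constant. For $\sigma_j=\exp(-sj^p)$ the exponent $2$ becomes $2+p$. Thus the horizon is inversely proportional to the entropy, as proposed in \cite{VLS}, but it exceeds $\log T/H$ by an unbounded factor. The predictor can also pick out the best fit from the past without seeing the future.

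\textbf{Why the logarithm is squared.} A record of length $T$ contains the typical symbolic words of length up to $L=\log T/H$. What remains unknown is how the system responds to longer words. To respond separately to each word of length $L$, a system needs about $e^{H\min(i,L-i)}$ hidden coordinates after it has read $i$ of the symbols. Dissipation damps most of these coordinates by $e^{-sH\min(i,L-i)}$. The product of these factors over $i$ is about $e^{-sHL^2/4}$. An uncertainty of that size, growing at rate $\lambda$, becomes visible after $sHL^2/(4\lambda)$ steps. Section 4 turns this heuristic into a bound on all predictors. Sections 5 to 7 show that no system in the class is harder to predict.

\textbf{Analogs and local approximation.} The cost of waiting for a close recurrence is governed by Kac's theorem; see \cite{CCFV} and, recently, \cite{Pop}. Farmer and Sidorowich \cite{FS1,FS2} and Casdagli \cite{Cas} fit a one step map and iterate it. Their scaling arguments suggest a horizon $m\log T/(D\lambda)$ for a method of order $m$ on an attractor of dimension $D$. This already points to a gap in the argument of \cite{VLS}, which considers the interpolation of a high iterate of the map and not of the map itself. Berry and Das \cite{BD} bound the error of iterated forecasts in terms of the error of the learned map. These approaches need a smooth finite dimensional reconstruction of the dynamics, which is not known to exist for the Navier--Stokes equations. We do not use one.

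\textbf{Learning in infinite dimensions.} Optimal rates for learning holomorphic maps between infinite dimensional spaces from input-output pairs are studied in \cite{ADM,HWZ}. Those rates are powers of the sample size, and an error of that size corresponds to a horizon of order $\log T$. Li and Sanz-Alonso \cite{LS} give sample complexity bounds for data assimilation with learned dynamics. Our data are a single orbit, most of whose coordinates are never seen. We know of no earlier determination of the horizon in that setting.

\textbf{Sources of the method.} Several of our tools are classical. That finitely many modes control a dissipative flow goes back to Foias and Prodi \cite{FP}. Nuclearity of composition operators on holomorphic functions was brought into dynamics by Ruelle \cite{Rue}, and the truncation of Taylor series in infinitely many variables is surveyed in \cite{CD}. Projecting a linear system onto both its reachable and its observable directions, which doubles the order of accuracy, is the principle of Pad\'e model reduction \cite{Ant}; see \cite{BPP} for related truncations of weighted automata. The choice among models is made by exponential weights \cite{CL}, averaged as in the progressive mixture rule \cite{Cat}.

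\section{An entropy law for the length of prediction}

Let $\X$ be a real separable Hilbert space of finite or infinite dimension, and let $K\subset\X$ be compact. The dynamics $f$ and the observation $h$ are bounded holomorphic maps on a neighborhood of $K$ in the complexification of $\X$. At real points they take values in $\X$ and $\R^q$, respectively, and $f(K)=K$. Let $(X_t)_{t\in\mathbb Z}$ be a stationary sequence in $K$ with $X_{t+1}=f(X_t)$. The signal is $x_t=h(X_t)$, and $|\cdot|$ is the maximum norm on $\R^q$. We use three conditions.

\begin{description}
\item[(S) Smoothing of type $(s,p)$.] We have $f=\Sigma F$, where $F$ is bounded and holomorphic near $K$, and $\Sigma$ is diagonal in an orthonormal basis of $\X$. Its entries are $\sigma_j=j^{-s}$ if $p=0$ and $\sigma_j=\exp(-sj^p)$ if $p>0$. Here $s>0$.

\item[(D) Determining sensors.] There are $k_1\ge1$ and $C$ such that
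\[
\norm{f^{k_1}Y-f^{k_1}X}\le\tfrac12\norm{Y-X}+C\max_{0\le j\le k_1}|h(f^jY)-h(f^jX)|
\]
for all $X\in K$ and all real $Y$ sufficiently close to the set $K$.

\item[(G) Gibbs statistics.] We have $X_t=\pi(\mathrm{shift}^t\omega)$, where $\pi$ is a H\"older map from a mixing subshift of finite type into $K$, and $\omega$ has the Gibbs distribution of a H\"older potential. The sequences $\omega$ and $(X_t)$ have the same entropy $H>0$, and $\lambda=\lim n^{-1}\log\norm{Df^n(X_0)}$ is positive.
\end{description}

Condition (G) holds for the physical measure of a mixing hyperbolic attractor \cite{Bow}. We use it only to identify constants, through two standard facts. First, there is a H\"older function $\varphi$ of mean $H$ such that
\begin{equation}\label{eq:gibbs}
-\log\Prob[\omega_0\ldots\omega_{n-1}]=\sum_{t=0}^{n-1}\varphi(\mathrm{shift}^t\omega)+O(1)
\end{equation}
uniformly in $\omega$ and $n$, where the brackets denote a cylinder \cite{Bow}. Second, for every continuous $\chi$ and every $\delta>0$ there are $C,c>0$ such that \cite{You}
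\begin{equation}\label{eq:ld}
\Prob\Bigl(\Bigl|\sum_{t=0}^{n-1}\chi(\mathrm{shift}^t\omega)-n\Ex\chi\Bigr|\ge\delta n\Bigr)\le Ce^{-cn}.
\end{equation}

We put the present at time $0$. A \emph{predictor} assigns measurably, for each $T$, forecasts $\hat x_1,\hat x_2,\ldots$ to the record $x_{-T},\ldots,x_0$. Given $\tol>0$, its horizon $t_f=t_f(T)$ is the largest $n$ such that $|\hat x_j-x_j|\le\tol$ for $1\le j\le n$.

\begin{thm}\label{thm:main}
There is one predictor with the following property. For every system satisfying {\rm(S)} and {\rm(D)} there is $\alpha^*>0$ such that, for each $\alpha<\alpha^*$, the estimate
\begin{equation}\label{eq:main}
|\hat x_j-x_j|\le 2/T\qquad\text{for all }1\le j\le\alpha(\log T)^{2+p}
\end{equation}
holds with probability $1-O(T^{-c})$ for some $c>0$. With probability $1$ it holds for all large $T$, so that $\liminf t_f/(\log T)^{2+p}\ge\alpha^*$ for every tolerance. If {\rm(G)} also holds, we may take
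\[
\alpha^*=\frac{c_p\,s}{H\lambda},
\]
where $c_0=1/4$ and $c_p>0$ depends only on $p$.
\end{thm}

\begin{thm}\label{thm:converse}
Let $s>0$, $p\ge0$, $H=\log Q$, and $\lambda>H$, where $Q\ge2$ is an integer and is a power of $2$ if $p>0$. There are a tolerance and a random system with a scalar signal, satisfying {\rm(S)}, {\rm(D)}, and {\rm(G)} with these values, for which the following holds. For every predictor, for almost every choice of the system, and with probability $1$,
\[
\limsup_{T\to\infty}\frac{t_f}{(\log T)^{2+p}}\le\frac{C_p\,s}{H\lambda},
\]
where $C_0=1/4$ and $C_p=(\log2)^{-1-p}$ for $p>0$.
\end{thm}

In these theorems the present is fixed and the record grows into the past. That is the form in which the recurrence theorem of \cite{OW} holds almost surely. If the record starts at time $0$ and the present moves, as in \cite{VLS}, the ratio of the match length to $\log T$ need not converge almost surely \cite{Szp}. For a moving present, stationarity shows that the expected number of $T\le2^i$ at which \eqref{eq:main} fails is $O(2^{(1-c)i})$, where we may take $c<1$. By Markov's inequality and the Borel--Cantelli lemma, the failures almost surely have density zero. We show at the end of Section 4 that they cannot in general be avoided.

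Let $t_{best}$ be the largest $n$ such that some $n$ consecutive entries of the record are within $\tol$ of $x_1,\ldots,x_n$. The task posed in \cite{VLS} is to find such a segment without knowing the future.

\begin{cor}
Assume {\rm(S)} and {\rm(D)}, and let $\alpha<\alpha^*$. From the record alone one can select a segment that, with probability $1$ and for all large $T$, follows the future within $\tol+4/T$ for at least $\min(t_{best},\lfloor\alpha(\log T)^{2+p}\rfloor)$ steps.
\end{cor}

\begin{proof}
Select the segment that stays within $\tol+2/T$ of the forecast for the longest time. By \eqref{eq:main}, the best fit does so for the stated number of steps. Hence so does the selected segment, and a second use of \eqref{eq:main} compares it with the future.
\end{proof}

\section{Applicability of the entropy law to delay equations and flows}

Suppose $f$ is bounded and holomorphic near $K$ with values in a Hilbert space $\X_1$ that is densely and compactly embedded in $\X$. If the singular values of the embedding are $O(\sigma_j)$, its singular value decomposition gives (S). By Cauchy's estimates and boundedness, $f$ is Lipschitz into $\X_1$ near $K$. Therefore (D) holds with $k_1=1$ if $h$ is linear and
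\begin{equation}\label{eq:sensors}
\norm v\le\eta\norm v_{\X_1}+C|h(v)|\qquad(v\in\X_1)
\end{equation}
with $\eta$ small enough.

For any given $\eta$, inequality \eqref{eq:sensors} holds when $h$ lists enough modes. If $\X$ is a space of functions on an interval or a torus whose norm dominates the maximum norm, it also holds when $h$ lists the values on a fine enough grid. Otherwise there would be unit vectors, bounded in $\X_1$, whose values on finer and finer grids tend to zero. A subsequence would converge in $\X$ to a unit vector that vanishes everywhere.

\textbf{Delay equations.} Consider $\dot y(t)=-\gamma y(t)+g(y(t-1))$, which includes the Mackey--Glass equation. Let $f$ be the time one map on $\X=W^{1,2}[-1,0]$. Let $K$ be a compact invariant set, and suppose $g$ is real analytic near the values taken by its elements. Variation of constants shows that $f$ is bounded and holomorphic near $K$ with values in $W^{2,2}[-1,0]$. The embedding has singular values $O(1/j)$, so (S) holds with $s=1$ and $p=0$. If $y$ is sampled often enough per unit time, Theorem \ref{thm:main} gives $t_f\ge c(\log T)^2$ for every invariant measure on $K$.

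\textbf{The Navier--Stokes equations.} Consider flow on the torus of dimension $m=2$ or $3$, with viscosity $\nu$ and a steady real analytic force. Let $\X$ consist of the divergence free fields of mean zero in $W^{2,2}$. Let $K$ be a compact set invariant under the flow, such as the global attractor when $m=2$.

The Gevrey regularity of Foias and Temam \cite{FT} extends to complex data as follows. For $0<t\le1$,
\[
\norm{e^{t|\nabla|}(u\otimes u')}\le C\norm{e^{t|\nabla|}u}\,\norm{e^{t|\nabla|}u'},\qquad
\sup_\xi|\xi|e^{t(|\xi|-\nu|\xi|^2)}\le Ct^{-1/2},
\]
with norms in $W^{2,2}$. Hence Duhamel's formula for $e^{t|\nabla|}u(t)$ is a contraction on a short interval $[0,\tau]$, uniformly for initial data in a complex ball containing $K$. The Picard iterates are polynomials in the data, so their limit is bounded and holomorphic. The time $\tau$ map therefore factors through $e^{-\tau|\nabla|}$ and satisfies (S) with $p=1/m$. Longer sampling intervals follow by composition. With enough Fourier modes or velocity probes, $t_f\ge c(\log T)^{2+1/m}$ for every invariant measure on $K$.

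\textbf{Finite dimensional systems.} If $\dim\X<\infty$, condition (S) holds for all $s$ and $p$. Condition (D) holds if some delay map is injective on $K$ and has injective derivative there, as in Takens' theorem \cite{Tak}. In particular it holds when the whole state is observed. The horizon then exceeds every power of $\log T$. Applied to an analytic solenoid in $\R^3$, this shows that the upper bound proposed in \cite[Section 4]{VLS} is false.

\section{Unseen words and the limits of predictability}

In this section we prove Theorem \ref{thm:converse}. The systems consist of an expanding coordinate $\theta$, which is observed, and a contracting memory $z$, which is hidden.

Let the symbols $\omega_t$ be independent and uniform on $\{0,\ldots,Q-1\}$. Put $\beta=e^\lambda>Q$ and $g=1-(Q-1)/(\beta-1)>0$. The memory lies in a Hilbert space and obeys $z_{t+1}=\Psi_{\omega_t}(z_t)$, where each $\Psi_c$ is affine with linear part of norm at most $1/2$. The unique bounded solution $z_t$ is a H\"older function of the symbols before time $t$. We will construct the $\Psi_c$ and a function $G$, bounded and holomorphic near the possible values of $z_t$, such that
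\begin{equation}\label{eq:table}
G(z_t)=\sum_{l\ge1}\gamma_l\,A_l(\omega_{t-2l}\ldots\omega_{t-1}),\qquad\gamma_l>0,\qquad\sum_l\gamma_l\le g/8.
\end{equation}
The numbers $A_l(w)\in[-1,1]$, one for each word $w$ of length $2l$, are the parameters of the system. The $\gamma_l$ do not depend on them. The signal is
\begin{equation}\label{eq:theta}
\theta_t=\sum_{j\ge0}\beta^{-j}\bigl(\omega_{t+j}+G(z_{t+j})\bigr).
\end{equation}

The value $\theta_t$ lies in $\omega_t+[-g/4,\,1-3g/4]$. These $Q$ intervals are separated by gaps of length $g/2$. For complex $\theta$ within $g/8$ of the interval of the symbol $c$, define
\[
f(\theta,z)=\bigl(\beta(\theta-c-G(z)),\ \Psi_c(z)\bigr),\qquad h(\theta,z)=\theta.
\]
Then $X_t=(\theta_t,z_t)$ is an orbit of $f$, and we let $K$ be the compact set of its possible values.

The signal determines the symbols, so the entropy is $\log Q$. The derivative of $f$ is block triangular, with diagonal blocks $\beta$ and a contraction, so the largest exponent is $\lambda$. Thus (G) holds. If $X$ and $Y$ have the same symbol, then
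\[
\norm{fY-fX}\le\tfrac12\norm{Y-X}+|h(fY)-h(fX)|.
\]
If they have different symbols, then $|h(Y)-h(X)|\ge g/4$ while $f$ is bounded. Thus (D) holds with $k_1=1$.

Fix $\tol<g/4$, so that a valid forecast of $\theta_t$ identifies $\omega_t$. Choose the $A_l(w)$ independently and uniformly in $[-1,1]$, independently of $\omega$. Let $\mathcal N(T,l)$ be the event that the current word $w=\omega_{-2l}\ldots\omega_{-1}$ differs from $\omega_{t-2l}\ldots\omega_{t-1}$ for all $-T\le t<0$.

\begin{lem}\label{lem:unseen}
For every predictor and all $T,l,n,k\ge1$,
\[
\Prob\bigl(\mathcal N(T,l)\text{ and }t_f(T)\ge n+k\bigr)\le Q^{-k}+C\beta^{-n}/\gamma_l,
\]
where $C$ depends only on $Q$ and $\beta$.
\end{lem}

\begin{proof}
Condition on all symbols except $v=(\omega_{n+1},\ldots,\omega_{n+k})$ and on all parameters except $A_l(w)$. On $\mathcal N(T,l)$ this fixes $G(z_t)$ for $-T\le t<0$. Since $\theta_t=\omega_t+G(z_t)+\theta_{t+1}/\beta$, the record is then a function of $\theta_0$.

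By \eqref{eq:table} and \eqref{eq:theta}, $\theta_0=y_v+y'_vA_l(w)$, where $y'_v\ge\gamma_l$. Changing $v$ changes $y_v$ and $y'_v$ by $O(\beta^{-n})$. Given $v$, the value $\theta_0$ is uniform on $[y_v-y'_v,y_v+y'_v]$. Any two of these distributions are at total variation distance $O(\beta^{-n}/\gamma_l)$. A rule that guesses $v$ from $\theta_0$ therefore succeeds with probability at most $Q^{-k}+O(\beta^{-n}/\gamma_l)$. A forecast that is valid for $n+k$ steps gives a correct guess.
\end{proof}

Two words of length $2l$ at distinct positions agree with probability $Q^{-2l}$, even if they overlap. So $\mathcal N(T,l)$ fails with probability at most $TQ^{-2l}$. Fix $\delta>0$, and for $2^{i-1}<T\le2^i$ take
\[
l=\Bigl\lceil\frac{(1+\delta)\log 2^i}{2H}\Bigr\rceil,\qquad k=2i,\qquad
n=\Bigl\lceil\frac{\log(1/\gamma_l)+2i}{\lambda}\Bigr\rceil.
\]
The event $\mathcal N(2^i,l)$ implies $\mathcal N(T,l)$ for all these $T$. Hence the probability that $t_f(T)\ge n+k$ for one of them is at most $2^{-\delta i}+2^i(4^{-i}+Ce^{-2i})$, which is summable. By the Borel--Cantelli lemma and Fubini's theorem, for almost every system and with probability $1$,
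\begin{equation}\label{eq:upper}
t_f\le\frac{\log(1/\gamma_l)}{\lambda}+O(\log T),\qquad\text{where }l\sim\frac{(1+\delta)\log T}{2H}.
\end{equation}
It remains to construct memories that satisfy (S) and have large $\gamma_l$.

\textbf{The case $p=0$.} The memory space is the orthogonal sum of spaces $V_{l,i}$ for $l\ge1$ and $0\le i\le2l$. The space $V_{l,i}$ has an orthonormal basis $e_w$ indexed by the words of length $\min(i,2l-i)$. Give it the weight
\[
\sigma_{l,i}=\tfrac12\bigl(l^3\dim V_{l,i}\bigr)^{-s}.
\]
The map $\Psi_c$ sets the component in $V_{l,0}=\R$ equal to $2^{-l}\sigma_{l,0}$. For $i\ge1$, it obtains the component in $V_{l,i}$ from the old component in $V_{l,i-1}$ by applying the following map and multiplying by $\sigma_{l,i}$.
\begin{itemize}
\item If $i\le l$, append the symbol: $e_w\mapsto e_{wc}$.
\item If $i>l+1$, delete the symbol: $e_{cw}\mapsto e_w$, and $e_{c'w}\mapsto0$ for $c'\ne c$.
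\item If $i=l+1$, apply $e_w\mapsto Q^{-l}\sum_{w'}A_l(ww')e_{w'}$, with $w'$ ranging over the words of length $l$, and then delete the symbol.
\end{itemize}
Each of these maps has norm at most $1$. The weights, counted with multiplicity, have a summable $(1/s)$th power. Their decreasing rearrangement is therefore $O(j^{-s})$, and (S) holds.

At time $t$, the component of $z_t$ in $V_{l,2l}=\R$ is $(2Q)^{-l}\bigl(\prod_i\sigma_{l,i}\bigr)A_l(\omega_{t-2l}\ldots\omega_{t-1})$. Let $G$ be the sum of these components with coefficients $2^{-l}g/8$. It is a bounded linear functional, and \eqref{eq:table} holds. Since $\sum_{i=0}^{2l}\min(i,2l-i)=l^2$,
\[
\log(1/\gamma_l)=sHl^2+O(l\log l).
\]
Substituting in \eqref{eq:upper} and letting $\delta\to0$ gives the constant $s/(4H\lambda)$.

\textbf{The case $p>0$.} Write $Q=2^m$ and regard a symbol as a list of signs $c_1,\ldots,c_m$. The memory space is $\ell^2$, with coordinates $z^{(j)}$. Put $\sigma'_j=\frac12\exp(-s(j+1)^p)$. Let the $j$th coordinate of $\Psi_c(z)$ be $\sigma'_jc_j$ for $j\le m$ and $\sigma'_jz^{(j-m)}$ for $j>m$. On $K$ we have $z^{(j)}=\pm\zeta_j$, where $(\sigma'_j)^{\lceil j/m\rceil}\le\zeta_j\le1$. The first $J=2lm$ signs encode the last $2l$ symbols. Set
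\[
G(z)=\frac g8\sum_{l\ge1}8^{-J}\sum_{w\in\{\pm1\}^J}A_l(w)\prod_{j=1}^J\bigl(\zeta_j+w_jz^{(j)}\bigr).
\]
When all $|z^{(j)}|\le2$, the $l$th term is at most $(3/4)^J$ in modulus. So $G$ is bounded and holomorphic near $K$, and (S) holds. Equation \eqref{eq:table} holds with $\gamma_l=(g/8)4^{-J}\prod_{j\le J}\zeta_j$, and
\[
\log(1/\gamma_l)\le(1+o(1))\,sJ^{2+p}/m.
\]
In \eqref{eq:upper} we have $J\sim(1+\delta)\log T/\log2$ and $m=H/\log2$. Letting $\delta\to0$ completes the proof of Theorem \ref{thm:converse}.

\textbf{Two variants.} First, replace every weight $\sigma_{l,i}$ in the case $p=0$ by $1/2$. Conditions (D) and (G) still hold, but $\log(1/\gamma_l)=O(l)$, and \eqref{eq:upper} gives $t_f=O(\log T)$. Thus it is smoothing that allows prediction beyond a logarithmic horizon.

Second, take every $V_{l,i}$ to be $\R$, with weight $\frac12l^{-3s}$, and let the maps between them be multiplication by the indicator of $c=0$. Multiply the $l$th term of $G$ by a uniform random parameter. Then (S) holds with $p=0$, and \eqref{eq:table} holds with $A_l$ supported on the word $0^{2l}$ and $\log(1/\gamma_l)=O(l\log l)$. Let the record start at time $0$, and let $T_l\ge0$ be the first time at which the current word is $0^{2l}$. By the Borel--Cantelli lemma, $Q^l\le T_l\le Q^{3l}$ for all large $l$. The proof of Lemma \ref{lem:unseen} applies on each event $\{T_l=T\}$. Take $k=4l$ and the least $n$ with $\beta^{-n}\le\gamma_lQ^{-4l}$, and sum over $T\le Q^{3l}$. It follows that every predictor almost surely has $t_f=O(\log T\log\log T)$ along the times $T=T_l$. So with a moving present, exceptional times are unavoidable.

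\section{Structure of an optimal predictor}

The proof of Theorem \ref{thm:main} has three steps. In this section we replace the dynamics by a contraction that is steered by a few inputs, and lift it to a linear system. In Section 6 we reduce the linear system to a finite model that can be written down with far fewer than $T$ bits. These two steps use $f$ and $h$, but only to show that a good model exists. In Section 7 we predict by a vote among all finite models.

From now on, $C$ and $c$ are positive constants that may depend on the system and on two fixed parameters $\kappa$ and $\delta$. By Cauchy's estimates, $F$, $f$, $h$, and their derivatives are bounded and Lipschitz near $K$. Let $\ell>0$ be a Lipschitz constant for $F$, and hence for $f$, and fix an integer $\Lambda>\max(\ell,2)$. Put
\[
\kappa_0=1,\qquad\kappa_p=\tfrac12(1+I_p)^{-1-p},\quad I_p=-\int_0^\infty\log(1-e^{-y^p})\,dy\qquad(p>0).
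\]
Fix $0<\kappa<\kappa_ps$ and $0<\delta<1/3$.

\textbf{Composition with the dynamics.} Let $\Ball(Z,r)$ be an open complex ball and $\Hol(Z,r)$ the space of bounded holomorphic functions on it, with the supremum norm. For an operator $A$, let $\tau_N(A)$ be its distance from the operators of rank at most $N$. These numbers satisfy
\begin{equation}\label{eq:mult}
\tau_{N+N'}(AA')\le\tau_N(A)\,\tau_{N'}(A').
\end{equation}

\begin{lem}\label{lem:comp}
There is $r_1>0$ such that, for $Z\in K$ and $r\le r_1$, the map $f$ sends $\Ball(Z,r)$ into $\Ball(fZ,\Lambda r)$. The operator $g\mapsto g\circ f$ from $\Hol(fZ,\Lambda r)$ to $\Hol(Z,r)$ satisfies
\[
\tau_N\le C\exp\bigl(-\kappa(\log N)^{1+p}\bigr)\qquad(N\ge1),
\]
uniformly in $Z$ and $r$.
\end{lem}

\begin{proof}
For $\norm v<r$ we have $f(Z+v)=fZ+\ell r\,\Sigma z$ with $\norm z<1$, and $z$ is holomorphic in $v$. This gives the first statement. After scaling, it suffices to treat the operator that sends $g\in\Hol(0,1)$ to the function $g(\varepsilon\Sigma z)$ on the unit ball, where $\varepsilon=\ell/\Lambda<1$.

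Divide the coordinates into finite groups of sizes $n_1,n_2,\ldots$, and write $z=\sum z_i$ accordingly. Let $t_i$ be the largest value of $\varepsilon\sigma_j$ in group $i$. For finitely supported $z$ in the unit ball, $g(\sum\zeta_i\varepsilon\Sigma z_i)$ is holomorphic and bounded by $\norm g$ for $|\zeta_i|\le1/t_i$. Its Taylor series at $\zeta=0$, evaluated at $\zeta_i=1$, gives
\[
g(\varepsilon\Sigma z)=\sum_\nu g_\nu(z),\qquad|g_\nu(z)|\le t^\nu\norm g,
\]
where $\nu$ runs over finitely supported multi-indices. The polynomial $g_\nu$ depends linearly on $g$ and is homogeneous of degree $\nu_i$ in $z_i$. It thus lies in a fixed space of dimension at most $\prod n_i^{\nu_i}$. In the cases below $\sum t^\nu<\infty$, so the expansion extends to the whole unit ball by continuity.

Keep the terms with $t^\nu>e^{-Y}$. For $\beta>0$ and $0<\theta<1$, summing geometric series gives
\[
\text{rank}\le e^{\beta Y}\prod_i(1-n_it_i^\beta)^{-1},\qquad
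\text{error}\le e^{-(1-\theta)Y}\prod_i(1-t_i^\theta)^{-1},
\]
provided $n_it_i^\beta<1$ for all $i$.

If $p=0$, use dyadic groups, so that $n_i=2^{i-1}$ and $t_i=\varepsilon n_i^{-s}$. Choose $\beta>1/s$ and $\theta$ with $(1-\theta)/\beta=\kappa$. Both products are finite, and the claim follows.

If $p>0$, use groups of size one, with $\theta=1/2$, $Y=sy^{1+p}$, and $\beta=1/(sy^p)$. The logarithm of the rank is at most
\[
y-\sum_{i\ge1}\log\bigl(1-e^{-(i/y)^p}\bigr)\le(1+I_p)y,
\]
and the error is at most $C\exp(-sy^{1+p}/2)$. Take $y=\log N/(1+I_p)$.
\end{proof}

\textbf{Labels.} We divide time into blocks of $B$ steps, where $B$ is a large integer. Eventually $B^2$ will be about $\log T/(2H)$. In the rest of this section and in the next, asymptotic notation refers to $B\to\infty$. A label locates the state at the start of a block to within $\Lambda^{-8B}$.

\begin{lem}\label{lem:labels}
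There is a constant $H>0$, equal to the entropy if {\rm(G)} holds, with the following property. For all large $B$ there are a set of $e^{O(B)}$ labels $a$ with centers $Z_a\in K$, a stationary sequence of labels $a(t)$, and a set $\W$ of words in the labels, such that $\norm{X_t-Z_{a(t)}}\le\Lambda^{-8B}$ and, for $0\le i\le B$:
\begin{enumerate}
\item $\W$ contains at most $\exp(HiB+\delta B^2)$ words of length $i+1$, each of which is a possible value of $a(0)a(B)\ldots a(iB)$;
\item the word $a(0)a(B)\ldots a(iB)$ lies in $\W$ with probability at least $1-Ce^{-cB^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
Assume (G). Let $a(t)=\omega_{t-w}\ldots\omega_{t+w}$, and let $Z_a$ be the image under $\pi$ of a point in the corresponding cylinder. Since $\pi$ is H\"older, a fixed integer multiple $w$ of $B$ gives the required accuracy. A word of length $i+1$ is a cylinder of length $n=iB+2w+1\le2B^2$. Put it in $\W$ if its probability is at least $\exp(-HiB-\delta B^2)$. This gives the first claim. By \eqref{eq:gibbs}, a word outside $\W$ requires a sum of $n$ values of $\varphi-H$ to exceed $\delta B^2/2$. This forces $n\ge cB^2$, and \eqref{eq:ld} gives the second claim.

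In general we use the finite dimensionality of $K$, a classical consequence of smoothing (compare \cite{MP}). The image of a subset of $K$ of diameter $r$ lies in a translate of $\ell r\Sigma(\text{closed unit ball})$. Since $\Sigma$ is compact, this image is covered by a bounded number of sets of diameter $r/2$. As $f(K)=K$, induction shows that $K$ is covered by $Cr^{-C}$ sets of diameter $r$. Take $r=\Lambda^{-8B}$, and let $a(t)$ be the first of these sets that contains $X_t$. There are at most $e^{HB}$ labels for a suitable constant $H$, and we let $\W$ consist of all words of positive probability and length at most $B+1$.
\end{proof}

If $aa'\in\W$, some $X$ is within $\Lambda^{-8B}$ of $Z_a$ and has $f^BX$ within $\Lambda^{-8B}$ of $Z_{a'}$. Hence
\begin{equation}\label{eq:pair}
\norm{f^BZ_a-Z_{a'}}\le2\Lambda^{-7B}.
\end{equation}

\textbf{Unstable components as inputs.} Put $b=\lceil\delta B\rceil$ and $r=\Lambda^{-6B}$. Since $\sigma_j\to0$, there is $d$, independent of $B$, with $\prod_{j\le d}(\ell\sigma_j)\le\Lambda^{-3d/\delta}$. The product of the first $d$ singular values is submultiplicative. Therefore the $d$th singular value of $Df^b$ is at most $\Lambda^{-3B}$ at every point of $K$.

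Let $Z'_a=f^{B-b}Z_a$. Let $U_a$ be an isometry from $\R^d$ onto the span of the first $d$ left singular vectors of $Df^b(Z'_a)$, and put $\Pi_a=U_aU_a^*$. If $\dim\X<d$, take $d=\dim\X$ and $\Pi_a=I$ instead. Cauchy's estimates give $\norm{D^2f^b}\le C\Lambda^{2b}$ on $\Ball(Z'_a,r_1\Lambda^{-b}/2)$. Consequently,
\begin{equation}\label{eq:squeeze}
\norm{(I-\Pi_a)Df^b}\le2\Lambda^{-3B}\qquad\text{on }\Ball(Z'_a,\Lambda^{B-b}r).
\end{equation}

At the end of a block, we overwrite the $d$ leading components by an input $u$. That is, we define
\[
R_{a,u}(Y)=f^BZ_a+\Lambda^{-7B}U_au+(I-\Pi_a)(f^bY-f^BZ_a),\qquad
\Phi_{a,u}=R_{a,u}\circ f^{B-b}.
\]
Suppose $aa'\in\W$ and $u$ is complex with all $|u_j|\le3$. By \eqref{eq:pair} and \eqref{eq:squeeze}, $R_{a,u}$ maps $\Ball(Z'_a,\Lambda^{B-b}r)$ into $\Ball(Z_{a'},r/2)$. Hence $\Phi_{a,u}$ maps $\Ball(Z_a,r)$ into $\Ball(Z_{a'},r)$, with Lipschitz constant at most $2\Lambda^{-2B}\le e^{-B}$.

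The difference between this contraction and the true dynamics is
\begin{equation}\label{eq:defect}
\Phi_{a,u}(\xi)-f^B\xi=U_a\bigl(\Lambda^{-7B}u-y_a(\xi)\bigr),\qquad y_a(\xi)=U_a^*(f^B\xi-f^BZ_a).
\end{equation}
If $\xi$ is real and within $\Lambda^{-8B}$ of $Z_a$, the difference vanishes for some $u\in[-1,1]^d$. The \emph{outputs} of the state $\xi$ at label $a$ are the $qB+d$ coordinates of
\[
h(\xi),\ h(f\xi),\ \ldots,\ h(f^{B-1}\xi),\ y_a(\xi).
\]

\textbf{The linear lift.} The next lemma represents the contractions by matrices whose singular values decay rapidly.

\begin{lem}\label{lem:lift}
For large $B$ there are maps $\psi_a:\Ball(Z_a,r)\to\ell^2$ with $\norm{\psi_a}\le C\sqrt B$, whose first $qB+d$ coordinates are the outputs. For $aa'\in\W$ and $u\in[-1,1]^d$ they satisfy
\[
\psi_{a'}(\Phi_{a,u}\xi)=M_{aa'}(u)\,\psi_a(\xi),\qquad M_{aa'}(u)=\sum_{\nu\in\mathbb Z_{\ge0}^d}u^\nu M_{aa',\nu},
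\]
where $\norm{M_{aa',\nu}}\le C\sqrt B\,3^{-|\nu|}$. For a constant $k_0$ and all $N\ge1$,
\begin{equation}\label{eq:decay}
\tau_{BN}(M_{aa',\nu})\le3^{-|\nu|}C^B\exp\bigl(-(B-b-k_0)\kappa(\log N)^{1+p}\bigr).
\end{equation}
\end{lem}

\begin{proof}
Write $\Hol_{a,j}=\Hol(f^jZ_a,\Lambda^jr)$, and take an integer $k_0\ge2/\kappa$. By Lemma \ref{lem:comp} and \eqref{eq:mult}, composition with $f^{k_0}$, as an operator from $\Hol_{a,k_0}$ to $\Hol_{a,0}$, has $\tau_N\le CN^{-2}$. It is therefore a sum over $i\ge0$ of operators of rank at most $2^{i+1}$ and norm at most $C4^{-i}$. By Auerbach's lemma, an operator of rank $n$ is a sum of $n$ rank one operators of no larger norm. After rescaling the two factors of each rank one term, we obtain
\[
g\circ f^{k_0}=\sum_j\phi_j(g)\,g_j,\qquad\sum_j\norm{\phi_j}^2\le C,\qquad\sum_j\norm{g_j}^2\le C,
\]
with $g_j\in\Hol_{a,0}$ and linear functionals $\phi_j$ on $\Hol_{a,k_0}$. Let $\psi_a$ list the outputs and then the $g_j$.

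Given $v\in\ell^2$, perform four linear operations.
\begin{enumerate}
\item Form the bilinear pairing $v\cdot\psi_{a'}\in\Hol_{a',0}$, whose norm is at most $C\sqrt B\norm v$.
\item Compose with $R_{a,u}$, obtaining a function in $\Hol_{a,B-b}$.
\item Compose with $f^{B-b-k_0}$, obtaining a function in $\Hol_{a,k_0}$.
\item Apply the $\phi_j$, and put zeros in the output coordinates.
\end{enumerate}
The result is a vector $v'\in\ell^2$ with $v\cdot\psi_{a'}(\Phi_{a,u}\xi)=v'\cdot\psi_a(\xi)$. Let $M_{aa'}(u)$ be the transpose of $v\mapsto v'$. Only the second operation depends on $u$. By Cauchy's formula on $|u_j|=3$, its Taylor coefficients have norm at most $3^{-|\nu|}$. Applying Lemma \ref{lem:comp} and \eqref{eq:mult} to the third operation gives \eqref{eq:decay}.
\end{proof}

\section{Pad\'e approximation of the lifted system}

Define
\begin{equation}\label{eq:E}
E=\frac{\kappa H^{1+p}}{2+p}B^{4+2p},\qquad k=\lceil B^{7/2+2p}\rceil,\qquad n_0=\lceil B^{5+2p}\rceil.
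\end{equation}
These choices give $k\log B=o(E)$, $E=o(kB)$, and $E=o(n_0)$. Let $\epsilon$ be the largest power of $1/2$ that does not exceed $e^{-2(1-2\delta)E}$.

An \emph{itinerary} consists of labels $a_{-2k},\ldots,a_k$ and inputs $u_{-2k},\ldots,u_{k-1}$ in $[-1,1]^d$, such that every subword of at most $B+1$ consecutive labels belongs to $\W$. Its states are
\[
\xi_{-2k}=Z_{a_{-2k}},\qquad\xi_{i+1}=\Phi_{a_i,u_i}(\xi_i).
\]
By Lemma \ref{lem:lift}, each output of each state has the form
\begin{equation}\label{eq:output}
\langle M_j\cdots M_1v_0,\mathbf e\rangle,\qquad0\le j\le3k.
\end{equation}
Here $v_0=\psi_a(Z_a)$ for the first label $a$, the $M_i$ are the successive matrices $M_{aa'}(u)$, and $\mathbf e$ is one of the first $qB+d$ coordinate vectors.

A \emph{finite model} is a table for evaluating such expressions. It lists integers $B,k,d,n_0,\Lambda$, a rational number $\epsilon$, and a finite set of words $\W$. It also lists a starting vector for each label, a matrix polynomial in $u$ for each pair of labels in $\W$, and a vector for each output. All vectors and matrices have a common finite size and complex dyadic rational entries. The model computes an output as the real part of \eqref{eq:output} with its own entries. There are countably many finite models, and their definition does not refer to any system.

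\begin{lem}\label{lem:pade}
For large $B$ there is a finite model, written with at most $\exp(2(H+2\delta)B^2)$ bits, that computes every output of every itinerary to within $\epsilon$.
\end{lem}

\begin{proof}
Replace each $M_{aa'}(u)$ by its Taylor polynomial of degree at most $n_0$ in each variable. This polynomial has $P=(n_0+1)^d=B^{O(1)}$ terms. Both versions have norm at most $B$ on $[-1,1]^d$, so products of at most $3k$ factors have norm at most $e^{o(E)}$. The replacement changes \eqref{eq:output} by at most $3^{-n_0}e^{o(E)}=o(\epsilon)$.

Call $M_i\cdots M_1v_0$ a \emph{reachable} vector, and $M_{i+1}^*\cdots M_j^*\mathbf e$ an \emph{observable} vector. We first find a subspace $V$ that contains all $v_0$ and $\mathbf e$, and is within distance $\epsilon_0$ of every reachable and every observable vector, where
\begin{equation}\label{eq:V}
\dim V\le e^{(H+\delta+o(1))B^2},\qquad\epsilon_0=e^{-(1-\delta-o(1))E}.
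\end{equation}

For $1\le i\le B$, put $N_i=e^{HB(B-i)}$. For each such $i$, use \eqref{eq:decay} to fix a splitting of every coefficient $M_{aa',\nu}$ into a part of rank at most $BN_i$ and a remainder of norm at most twice the bound stated there.

Consider a reachable vector with $n$ factors, and number them from the left as $M_{(1)},M_{(2)},\ldots$. Put $m=\min(n,B)$. For $i\le m$, the $i$th splitting gives $M_{(i)}=M'_{(i)}+M''_{(i)}$, where $M''_{(i)}$ collects the remainders. The vector then equals
\begin{equation}\label{eq:peel}
\sum_{i=1}^mM''_{(1)}\cdots M''_{(i-1)}M'_{(i)}w_i\;+\;M''_{(1)}\cdots M''_{(m)}w_m,
\end{equation}
where $w_i=M_{(i+1)}\cdots M_{(n)}v_0$.

Expand the $i$th term of the sum in the inputs of its first $i$ factors. It lies in a space of dimension at most $P^iBN_i$ that depends only on a word of length $i+1$ in $\W$. By Lemma \ref{lem:labels}, these spaces have total dimension at most
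\[
\sum_{i=1}^Be^{HiB+\delta B^2}P^iB\,e^{HB(B-i)}=e^{(H+\delta+o(1))B^2}.
\]
We include all of them in $V$. If $n<B$, then $w_m=v_0$, and the last term of \eqref{eq:peel} lies in a space of dimension at most $P^n$ determined by a word of length $n+1$. We include these spaces too. If $n\ge B$, the last term has norm at most
\[
e^{o(E)}C^{B^2}\exp\Bigl(-(B-b-k_0)\kappa\sum_{i=1}^B\bigl(HB(B-i)\bigr)^{1+p}\Bigr)=e^{-(1-\delta-o(1))E}.
\]
Taking adjoints preserves ranks and norms. The same argument therefore applies to observable vectors, with the $qB+d$ vectors $\mathbf e$ in place of $v_0$. This proves \eqref{eq:V}.

Now let $\Pi$ be the orthogonal projection onto $V$, and replace each $M_i$ in \eqref{eq:output} by $\Pi M_i\Pi$. We claim that the error is quadratic in $\epsilon_0$. Put
\[
v_i=M_i\cdots M_1v_0,\qquad o_i=M_{i+1}^*\cdots M_j^*\mathbf e,\qquad
\tilde o_i=M_{i+1}^*\Pi M_{i+2}^*\Pi\cdots\Pi M_j^*\mathbf e.
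\]
We have $o_{j-1}=\tilde o_{j-1}$ and, for $i<j-1$,
\[
o_i-\tilde o_i=M_{i+1}^*\bigl((I-\Pi)o_{i+1}+\Pi(o_{i+1}-\tilde o_{i+1})\bigr).
\]
Hence $\norm{o_i-\tilde o_i}\le e^{o(E)}\epsilon_0$, and so $\norm{(I-\Pi)\tilde o_i}\le e^{o(E)}\epsilon_0$. Inserting the projections one at a time shows that the change in \eqref{eq:output} has modulus
\[
\Bigl|\sum_{i=1}^{j-1}\bigl\langle(I-\Pi)v_i,(I-\Pi)\tilde o_i\bigr\rangle\Bigr|\le e^{o(E)}\epsilon_0^2=o(\epsilon).
\]

Finally, write the vectors and the projected coefficients in an orthonormal basis of $V$, and round their entries to $n_0$ binary places. This changes each output by at most $2^{-n_0}e^{o(E)}=o(\epsilon)$. There are $e^{O(B)}$ matrices, each with $(\dim V)^2$ entries of $O(n_0)$ bits. Listing $\W$ takes at most $e^{(H+\delta+o(1))B^2}$ bits. The total is at most $e^{2(H+\delta+o(1))B^2}$.
\end{proof}

Two factors of $2$ in this lemma account for the constant $1/4$. A model of dimension $N$ costs about $N^2$ bits, so $\log N$ can be only $\frac12\log T$. In return, projecting on both sides doubles the number of correct digits.

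\section{Optimal prediction from the record alone}

\textbf{The forecast of one model.} A finite model forecasts from $x_{-kB},\ldots,x_0$ as follows. It goes through the finitely many itineraries whose inputs lie in $2^{-n_0}\mathbb Z^d$, in a fixed order. It regards the computed value of $h(f^j\xi_i)$ as the signal at time $iB+j$. It stops at the first itinerary that passes two tests:
\begin{enumerate}
\item the computed signal is within $2\epsilon$ of $x_t$ for $-kB\le t\le0$;
\item the computed value of $y_{a_i}(\xi_i)$ is within $2\epsilon$ of $\Lambda^{-7B}u_i$, in each coordinate, for $-k\le i<k$.
\end{enumerate}
The forecast for $1\le t\le kB$ is the computed signal of that itinerary. It is zero for later times, or if no itinerary passes.

If (G) is not assumed, we take $H$ from Lemma \ref{lem:labels} and set $\lambda=\log(1+\ell)$.

\begin{lem}\label{lem:forecast}
Let $n=\lfloor2(1-3\delta)E/(\lambda+\delta)\rfloor$. For large $B$, with probability at least $1-e^{-cB^2}$, the model of Lemma \ref{lem:pade} forecasts each of $x_1,\ldots,x_n$ to within $e^{-\delta E}$.
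\end{lem}

\begin{proof}
We first show that some itinerary passes. Take the true labels $a_i=a(iB)$. By Lemma \ref{lem:labels} and a union bound, all their subwords of length at most $B+1$ lie in $\W$, except with probability $e^{-cB^2}$. By \eqref{eq:defect}, there are inputs in $[-1,1]^d$ with $\Phi_{a_i,u_i}(X_{iB})=X_{(i+1)B}$. Round them to the grid. Since each $\Phi_{a,u}$ contracts by $e^{-B}$, the resulting states satisfy
\[
\norm{\xi_i-X_{iB}}\le e^{-kB}+C2^{-n_0}=o(\epsilon\Lambda^{-B})\qquad(i\ge-k).
\]
By Lemma \ref{lem:pade}, this itinerary passes both tests.

Now take any itinerary that passes, and put $Y_{iB+j}=f^j\xi_i$ for $0\le j<B$. These points are real and lie within $\Lambda^{-5B}$ of $K$. The tests, Lemma \ref{lem:pade}, and \eqref{eq:defect} give
\[
\norm{Y_{t+1}-fY_t}\le C\epsilon\quad(-kB\le t<kB),\qquad|h(Y_t)-x_t|\le3\epsilon\quad(-kB\le t\le0).
\]
Let $e_t=\norm{Y_t-X_t}$. Since $f^jY_t$ is within $C\epsilon$ of $Y_{t+j}$ for $j\le k_1$, condition (D) gives
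\[
e_{t+k_1}\le\tfrac12e_t+C\epsilon\qquad(-kB\le t\le-k_1).
\]
The $e_t$ are bounded and $E=o(kB)$. Therefore $e_0\le C\epsilon$.

It remains to follow the error into the future; note that $n=o(kB)$. Put
\[
\chi=k_2^{-1}\log\bigl(1+\norm{Df^{k_2}}\bigr).
\]
Under (G), since $\lambda>0$, bounded convergence lets us choose $k_2$ with $\Ex\chi(X_0)<\lambda+\delta/2$. By \eqref{eq:ld},
\begin{equation}\label{eq:growth}
\sum_{t=0}^{n-1}\chi(X_t)\le(\lambda+\delta)n
\end{equation}
except with probability $Ce^{-cn}$. Without (G), take $k_2=1$, and \eqref{eq:growth} always holds.

As long as $e_t$ is below a fixed small constant, Taylor's theorem gives
\[
e_{t+k_2}\le\exp\bigl(k_2\chi(X_t)\bigr)\,e_t+C\epsilon.
\]
By \eqref{eq:growth}, the sum of $k_2\chi(X_t)$ over the times $0\le t<n$ in some residue class modulo $k_2$ is at most $(\lambda+\delta)n$. We argue by induction along that class, using $\chi\ge0$, and use the Lipschitz bound for the steps in between. This gives
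\[
e_t\le Cn\epsilon\,e^{(\lambda+\delta)n}\le Cn\,e^{-2\delta E}\qquad(0\le t\le n).
\]
The bound tends to zero, so the smallness needed in the induction persists. The forecast is within $\epsilon$ of $h(Y_t)$, which proves the lemma.
\end{proof}

\textbf{The vote.} We can now define the predictor of Theorem \ref{thm:main}. It first shortens the record so that $T$ is the largest available power of $2$. Fix a prefix-free code for finite models whose length $|\M|$ is at most a constant multiple of the length of the table $\M$. A model is eligible if it has the right number of signal outputs, $|\M|\le T$, and $kB\le T/2$.

For a lead $j\le T/2$, put $m=\lfloor T/(2j)\rfloor$. Let $L_i(\M)=1$ if the forecast of $x_{-ij+j}$ made by $\M$ at time $-ij$ errs by more than $1/T$, and let $L_i(\M)=0$ otherwise. The losses $L_1,\ldots,L_m$ can be computed from the record. The loss $L_0$ concerns the unknown value $x_j$. With sums over eligible models, define
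\[
S_i=\sum_\M2^{-|\M|}e^{-L_1(\M)-\cdots-L_i(\M)},\qquad
w_i(\M)=S_i^{-1}\,2^{-|\M|}e^{-L_1(\M)-\cdots-L_i(\M)},
\]
and let $w=(w_0+\cdots+w_{m-1})/m$. Each coordinate of $\hat x_j$ is the least median, under the weights $w$, of the forecasts that the eligible models make at time $0$. If $j>T/2$ or no model is eligible, set $\hat x_j=0$. This rule uses nothing but the record.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T$ be a power of $2$, and fix a lead $j$. Write $w_i(L_0)$ for the $w_i$-weight of the models with $L_0=1$. By stationarity, $S_{i+1}$ has the same distribution as
\[
\sum_\M2^{-|\M|}e^{-L_0(\M)-\cdots-L_i(\M)}=S_i\bigl(1-(1-e^{-1})w_i(L_0)\bigr).
\]
Hence $\frac12\Ex w_i(L_0)\le\Ex\log S_i-\Ex\log S_{i+1}$. Sum over $0\le i<m$. We have $S_0\le1$ by Kraft's inequality, and $S_m$ is at least the term of any one eligible model $\M^*$. Thus
\[
\Ex w(L_0)\le2\Bigl(\frac{|\M^*|}{m}+\Ex L_0(\M^*)\Bigr).
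\]
If $w(L_0)<1/2$, each median is within $1/T$ of the truth. By Markov's inequality,
\begin{equation}\label{eq:vote}
\Prob\bigl(|\hat x_j-x_j|>1/T\bigr)\le4\Bigl(\frac{|\M^*|}{m}+\Ex L_0(\M^*)\Bigr).
\end{equation}

Take $\M^*$ to be the model of Lemma \ref{lem:pade} with
\[
B=\Bigl\lfloor\Bigl(\frac{\log T}{2(H+3\delta)}\Bigr)^{1/2}\Bigr\rfloor.
\]
Then $|\M^*|\le CT^{1-c}$, and $kB$ is bounded by a power of $\log T$. So $\M^*$ is eligible for large $T$. Also $e^{-\delta E}\le1/T$, so Lemma \ref{lem:forecast} gives $\Ex L_0(\M^*)\le T^{-c}$ for every lead $j\le n$. Since $n$ is bounded by a power of $\log T$, the sum of \eqref{eq:vote} over $j\le n$ is $O(T^{-c})$ for a smaller $c$.

These probabilities are summable over the powers of $2$. Therefore, almost surely, the first $n$ forecasts are within $1/T$ of the truth for all large powers of $2$. For other values of $T$, shortening the record changes $1/T$ to at most $2/T$ and does not affect the asymptotic size of $n$. By \eqref{eq:E},
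\[
\frac{n}{(\log T)^{2+p}}\longrightarrow
\frac{2(1-3\delta)}{\lambda+\delta}\cdot\frac{\kappa H^{1+p}}{(2+p)\,\bigl(2(H+3\delta)\bigr)^{2+p}}.
\]
The predictor does not depend on $\delta$ or $\kappa$. As $\delta\to0$ and $\kappa\to\kappa_ps$, the right side tends to
\[
\alpha^*=\frac{c_p\,s}{H\lambda},\qquad c_p=\frac{\kappa_p}{2^{1+p}(2+p)}.
\]
In particular, $c_0=1/4$. Under (G), the numbers $H$ and $\lambda$ are the entropy and the largest Lyapunov exponent. Otherwise they are the finite positive constants chosen above, so $\alpha^*>0$ in every case.
\end{proof}

\section{Conclusion}

Recurrence limits the length of the patterns that a record contains to about $\log T/H$. The horizon of prediction also depends on how strongly a longer, unseen pattern can affect the present. Dissipation makes that effect smaller than every power of $1/T$. For smoothing of finite order $s$, the resulting horizon is $s(\log T)^2/(4H\lambda)$.

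Our results concern what can be inferred from exact data. The predictor searches over all short models and is far too expensive for practical use. The systems in Theorem \ref{thm:converse} are built to be hard, and a particular equation, such as the Navier--Stokes equations, may be predictable for longer than our guarantee. For $p>0$ we have found the exponent and the dependence on $s$, $H$, and $\lambda$, but not the best constant.

\end{document}
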